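# Equality of the critical cumulants of the three state Potts model and of driven irreversible models with $C_{3v}$ symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations indicate that irreversible lattice models with $C_{3v}$ symmetry share the critical cumulants of the two-dimensional three state Potts model. We prove this for an open set of irreversible models whose stationary state is not known explicitly. In these models a layer of three state spins follows a local rule, such as a majority rule, and is driven without feedback by a Potts layer. For almost every rule in the set, all reduced moments of the order parameter take the Potts values up to $O(L^{-\omega})$ throughout the critical window, the odd ones up to a sign. We also treat any local $C_{3v}$ symmetric dynamics started from the critical Potts state. Its cumulants keep these values until time $L^{\omega}$, unless the order parameter has dropped by a power of $L$.

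## 1 Introduction

A basic question about nonequilibrium phase transitions is whether the loss of detailed balance changes the critical behavior. Renormalization group arguments say that it does not for nonconserved Ising-like order [1, 2]. For three state models with $C_{3v}$ symmetry the evidence is numerical. Brunstein and Tomé [3] measured Potts exponents in an irreversible cellular automaton. Tomé and Petri [4] simulated the Potts model and two irreversible lattice gases on periodic lattices of side $L\le 40$. They found common critical cumulants $U_{24}\simeq1.16$ and $U_{23}\simeq0.245$, with uncertainties of $0.01$.

Later simulations support this picture [5], although varying exponents have been reported for couplings that depend on both state and direction [6]. One-way coupling can also produce new exponents when both subsystems are critical [7, 8]. The exact results known to us concern irreversible dynamics designed to keep the Gibbs measure stationary [9, 10, 11], for which the cumulants agree by construction. In equilibrium, crossing estimates for the Potts model are theorems [12, 13], and its exponents have recently been derived from the scaling limit of interfaces (see [14] and references there).

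Here we prove the equality of the cumulants, to all orders and with a power-law error, in stationary states that are not prescribed in advance. To our knowledge this is the first such proof in the Potts class. Our models include both rules of [4], coupled to a Potts layer. For the uncoupled models of [4] we obtain a result on the time evolution only. Their stationary states remain an open problem.

The guiding idea is that a local change of variables should not affect critical behavior [15]. For the Ising model, local spin patterns have been analyzed using its exact solvability [16]. We use instead Kesten's method for the incipient infinite cluster [17, 18], a moment estimate of the type found in [19, 20], and coupling from the past [21].

Section 2 defines the models, and Section 3 defines the cumulants and states the results. The proofs occupy Sections 4 and 5. Section 6 is a summary.

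## 2 Models

Spins take values in $\mathbb Z_3$ and live on the torus $(\mathbb Z/L\mathbb Z)^2$, with $L$ large. We write $\zeta=e^{2\pi i/3}$ and $\Lambda_r=\{-r,\dots,r\}^2$, with boundary $\partial\Lambda_r$. Distances are in the maximum norm.

The group $C_{3v}$ is generated by the rotation $a\mapsto a+1$ and the reflection $a\mapsto-a$, acting on all spins at once. Every rule below is invariant under translations and under the rotation. It is *$C_{3v}$ symmetric* if it is also invariant under the reflection.

### 2.1 Equilibrium model and its dynamics

The Potts measure is
$$\mu(\sigma)\propto\exp\Big(K\sum_{\langle xy\rangle}\delta(\sigma_x,\sigma_y)\Big).$$
It has a continuous transition at $K_c=\ln(1+\sqrt3)$ [12, 22].

Each site is updated at rate one by a $C_{3v}$ symmetric kernel $v(a\to b)$. The kernel depends on the four neighbors, is continuous in $K$, and is positive for $a\ne b$. We require that it preserve the conditional law $\nu$ of the spin given its neighbors. The Metropolis and heat bath prescriptions qualify, and $v$ need not be reversible. Run backward in time, the stationary process has the kernel
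$$v^*(a\to b)=\nu(b)\,v(b\to a)/\nu(a).$$

### 2.2 Nonequilibrium models

*Autonomous models.* Each spin $s_x$ is updated at rate one and takes the value $a$ with a probability $u(a\mid s)$ that depends on the spins in $x+\Lambda_\ell$.

The two rules $u_p$ of [4] read the four nearest neighbors. If one state is more frequent than the others, it is chosen with probability $p$, and each other state with probability $(1-p)/2$. In a tie, the symmetric model chooses uniformly. The majority model gives $p/2$ to each tied state and $1-p$ to the third.

*Driven models.* Each site carries two spins $(\sigma_x,s_x)$. The layer $\sigma$ evolves as in Section 2.1. Each $s_x$ is updated at rate one according to a rule $w(a\mid s,\sigma)$, which reads $\sigma$ in $x+\Lambda_\ell$ and $s$ at $d\ge1$ fixed positions in that box. We assume
$$d\,\Delta(w)<1,\qquad \Delta(w)=\max_\sigma\Big[1-\sum_a\min_s w(a\mid s,\sigma)\Big].\tag{1}$$
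Since $\Delta$ is convex, the strictly positive rules satisfying (1) form an open convex set among the rules of given range and symmetry. We shall see that the stationary state is unique.

An example is
$$w_\lambda(a\mid s,\sigma)=\lambda\,\delta(a,\sigma_x)+(1-\lambda)\,u_p(a\mid s),\qquad \tfrac12\le p<1,\tag{2}$$
with either rule of [4]. Every state has probability at least $(1-p)/2$ under $u_p$. Hence (1) holds when $2(1-\lambda)(3p-1)<1$, and in particular for all these $p$ when $\lambda\ge3/4$.

These models are irreversible. Let $w$ be positive, not read $s_x$ itself, and take different values on two configurations $\sigma,\sigma'$ that differ at one site. Consider the cycle that changes $\sigma$ to $\sigma'$, changes $s_x$ from $a$ to $a'$, and then undoes these changes in the same order. The ratio of its rates to those of the reversed cycle is
$$\frac{w(a'\mid s,\sigma')\,w(a\mid s,\sigma)}{w(a'\mid s,\sigma)\,w(a\mid s,\sigma')}.$$
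This differs from 1 for suitable $a,a'$, so detailed balance fails.

## 3 Cumulants and scaling properties

### 3.1 Cumulants

For either layer define
$$M(s)=\sum_x\zeta^{s_x},\qquad Q_{jk}(s)=\frac{\langle M^j\overline M^{\,k}\rangle}{\langle|M|^2\rangle^{(j+k)/2}},$$
and write $\|X\|_k=\langle|X|^k\rangle^{1/k}$. The invariants $I_2,I_3,I_4$ of [4] are multiples of $|M|^2$, $\operatorname{Re}M^3$ and $|M|^4$. Thus $U_{24}=Q_{22}$, Binder's cumulant is $1-U_{24}/3$, and $U_{23}$ is a fixed multiple of $\operatorname{Re}Q_{30}$.

A complex function $f$ is *covariant of range $r\ge1$* if it depends only on the spins in $\Lambda_r$ and $f(\sigma+1)=\zeta f(\sigma)$. We denote its supremum norm by $\|f\|$ and its translate to $x$ by $f\circ\tau_x$.

### 3.2 Scaling properties

Let $\xi(K)$ be the correlation length, which is infinite at $K_c$, and fix any $\kappa\ge1$. All finite-size statements hold uniformly in the *critical window*
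$$K_c/2\le K\le2K_c,\qquad L\le\kappa\,\xi(K).$$
In this window $K\to K_c$ as $L\to\infty$. Positive constants $c,C$ may depend on $\kappa$, the rules and the order of the moments, but not on $K$, $L$, $r$ or $f$.

**Theorem 1 (equilibrium model).** *There is $\alpha>0$ such that the following hold for every $k$.*

*(a) $\|M(\sigma)\|_k\le C\|M(\sigma)\|_2$, $\;Q_{30}(\sigma)\ge c$, and $U_{24}(\sigma)\ge1+c$.*

*(b) If $f$ is covariant of range $r\le L/120$, there is a number $a$, depending on $f$, $K$ and $L$, with*
$$\Big\|\sum_xf\circ\tau_x-aM(\sigma)\Big\|_k\le Cr^3\|f\|\,L^{-\alpha/2}\,\|M(\sigma)\|_2 .$$

Put $\omega=\alpha/10$. The next theorem is our main result.

**Theorem 2 (driven models).** *Assume (1). There are a number $A=A(w)$ and numbers $A_{K,L}$ tending to $A$ as $L\to\infty$, all real if $w$ is $C_{3v}$ symmetric, with the following properties.*

*(a) In the stationary state, for every $k$,*
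$$\|M(s)-A_{K,L}M(\sigma)\|_k\le CL^{-\omega}\|M(\sigma)\|_2 .$$

*(b) If $A\ne0$, then for all $j,k$,*
$$Q_{jk}(s)=\big(A_{K,L}/|A_{K,L}|\big)^{j-k}\,Q_{jk}(\sigma)+O(L^{-\omega}).$$
*For a $C_{3v}$ symmetric rule this gives*
$$U_{24}(s)=U_{24}(\sigma)+O(L^{-\omega}),\qquad U_{23}(s)=\operatorname{sgn}(A)\,U_{23}(\sigma)+O(L^{-\omega}).$$

*(c) On $\mathbb Z^2$, let the layer $\sigma$ be in the pure phase of state $0$. Put $m_\sigma=\langle\zeta^{\sigma_0}\rangle$ and $m_s=\langle\zeta^{s_0}\rangle$. Then $m_s=0$ for $K\le K_c$, and $m_s/m_\sigma\to A$ as $K\downarrow K_c$.*

*(d) $A$ is continuous in $w$ and real analytic on the strictly positive rules. In either symmetry class it is nonzero on an open dense set of full measure. For the rules (2) it is positive near $\lambda=1$ and vanishes at most at isolated values of $\lambda$.*

When $A\neq0$, the driven layer therefore has a continuous transition at $K_c$, with the Potts exponents $\beta$ and $\gamma/\nu$. Its entire rescaled order parameter distribution agrees with the Potts one, up to the phase of $A$.

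That phase matters. We show below that a rule of the form $w(a\mid\sigma)=q_{a-\sigma_x}$ has
$$A=q_0+q_1\zeta+q_2\zeta^2.\tag{3}$$
If $q_1=q_2>q_0$, the rule is $C_{3v}$ symmetric and $U_{23}$ changes sign. Without the reflection, $U_{23}(s)/U_{23}(\sigma)$ tends to $\cos(3\arg A)$, which can be any number in $[-1,1]$.

**Theorem 3 (autonomous models).** *Let $u$ be any $C_{3v}$ symmetric rule of finite range, and let $s(0)=\sigma$ have law $\mu$. For $0\le t\le L^\omega$ there is a real number $B=B(K,L,t)$ with*
$$\|M(s(t))-BM(\sigma)\|_k\le CL^{-2\omega}\|M(\sigma)\|_2 .$$
*Whenever $\|M(s(t))\|_2\ge L^{-\omega}\|M(\sigma)\|_2$, it follows that*
$$Q_{jk}(s(t))=(\operatorname{sgn}B)^{j+k}\,Q_{jk}(\sigma)+O(L^{-\omega}).$$
*This condition holds for large $L$ at every fixed $t$ outside a discrete set.*

Theorem 3 needs no assumption like (1), and applies to both models of [4] at every $p$.

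## 4 Exact results for the equilibrium model

### 4.1 Random-cluster representation

Let $\phi^\psi_G$ be the random-cluster measure on a graph $G$, with edge weight $1-e^{-K}$ and cluster weight 3. The boundary condition $\psi$ is a partition of the boundary; $0$ means free and $1$ means wired. Giving the clusters independent uniform states produces the Potts measure. We use this coupling, the FKG inequality, the domain Markov property and monotonicity in $\psi$, all as in [23].

The one deep input is the following crossing estimate, proved in [12] at $K_c$ and in [13, Theorem 1.3 and Section 2] near $K_c$.

> Fix an aspect ratio and $\varepsilon>0$. For a rectangle of that shape and size $m\le\kappa\xi(K)$, the probability of an open crossing lies in $[c,1-c]$, for every boundary condition on its $\varepsilon m$-neighborhood.

The factor $\kappa$ is absorbed by gluing rectangles. All lengths in this section are at most of order $\xi(K)$. We recall three standard consequences.

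**(i) Circuits.** Fix $j$ and condition on the edges outside the annulus $\Lambda_{(j+1)m}\setminus\Lambda_{jm}$. With probability at least $c$, the annulus contains an open circuit around its hole. With probability at least $c$, no open path crosses it.

**(ii) Mixing.** If $E$ depends only on the edges of $\Lambda_{2m}$, then $\phi^\psi_{\Lambda_{3m}}(E)\le C\phi^{\psi'}_{\Lambda_{3m}}(E)$ for all $\psi,\psi'$.

Indeed, the density $W$ of $\phi^\psi$ with respect to $\phi^0$ is increasing. Its conditional mean under $\phi^0$, given the edges of $\Lambda_{2m}$, thus lies between the values $W_-\le1\le W_+$ obtained when these edges are all closed or all open. Let $G$ be the event $\Lambda_{2m}\not\leftrightarrow\partial\Lambda_{3m}$. By (i),
$$cW_+\le\phi^0(W1_G\mid\text{all open}).$$
On $G$, reveal the cluster of $\Lambda_{2m}$. Then $W$ depends only on the remaining edges, whose law is dominated by $\phi^0(\cdot\mid\text{all closed})$. Hence $cW_+\le W_-$.

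**(iii) Arms.** Put $\pi(r,R)=\phi^1_{\Lambda_R}(\Lambda_r\leftrightarrow\partial\Lambda_R)$ and $\pi(R)=\pi(0,R)$. The usual gluing of arms by circuits, together with (ii), gives
$$\pi(2R)\asymp\pi(R),\qquad\pi(r)\pi(r,R)\asymp\pi(R),\qquad\phi^\psi_{\Lambda_{3m}}(0\leftrightarrow\partial\Lambda_{2m})\asymp\pi(m),$$
where $\asymp$ means equality up to constant factors. Moreover, for some $\alpha\in(0,1)$ and all $1\le r\le R$,
$$c(r/R)^{1-\alpha}\le\pi(r,R)\le C(r/R)^\alpha.\tag{4}$$

The upper bound, and its analogue for dual-open paths, follow from (i). For the lower bound, note that with probability at least $c$ the box $\Lambda_R$ has both an open and a dual-open horizontal crossing. An interface then crosses the vertical axis. So one of $O(R/r)$ translates of $\Lambda_r$ has both an open and a dual-open arm of length $R/2$. By FKG, each translate does so with probability at most $C\pi(r,R)(r/R)^\alpha$, and the lower bound follows.

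In particular $\pi(R)\ge cR^{\alpha-1}$. These bounds remain true if $\alpha$ is decreased.

### 4.2 The amplitude of a local observable

A *datum* on $\Lambda_R$ is a pair $b=(\psi,S)$, where $S$ is a block of $\psi$ or is empty. Sample $\phi^\psi_{\Lambda_R}$, give the cluster of $S$ the state $0$, and give the other clusters independent uniform states. Let $E_b$ be the resulting expectation, and put
$$V_b=E_b\zeta^{\sigma_0}=\phi^\psi(0\leftrightarrow S).$$

Let $f$ be covariant of range $r\le R$. Its mean given the edges vanishes unless $\Lambda_r\leftrightarrow S$, because otherwise the spins in $\Lambda_r$ have a rotation invariant law. Define
$$H_R(f)=\text{convex hull of }\{E_bf/V_b:\ S\ne\emptyset\}\subset\mathbb C.$$

Conditioning on the edges outside a smaller box expresses $E_b$ as a mixture of data on that box. Data with $S=\emptyset$ contribute zero to both numerator and denominator. Hence $H_R(f)$ decreases as $R$ grows.

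Let $A_R(f)\in H_R(f)$ be the ratio obtained when the whole boundary is wired and has state $0$. It is linear in $f$, and it is real if $f(-\sigma)=\overline{f(\sigma)}$.

**Lemma 1.** *After decreasing $\alpha$ if necessary, for $3r\le R\le\kappa\xi(K)$,*
$$\max_{z\in H_R(f)}|z|\le Cr\|f\|,\qquad\operatorname{diam}H_R(f)\le Cr\|f\|\,(r/R)^\alpha .$$

*Proof.* For the first bound it suffices to take $R=3r$. We have $|E_bf|\le\|f\|\,\phi^\psi(\Lambda_r\leftrightarrow S)$. If $\Lambda_r\leftrightarrow S$, $0\leftrightarrow\partial\Lambda_{2r}$, and $\Lambda_{2r}\setminus\Lambda_r$ contains an open circuit, then $0\leftrightarrow S$. By FKG,
$$V_b\ge c\,\pi(r)\,\phi^\psi(\Lambda_r\leftrightarrow S).$$
Since $\pi(r)\ge c/r$, the first bound follows.

The second bound follows by iterating
$$\operatorname{diam}H_{8m}(f)\le(1-c)\operatorname{diam}H_m(f),\qquad m\ge r,\tag{5}$$
which we now prove.

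Take a datum $b$ on $\Lambda_{8m}$ with $S\neq\emptyset$. Let $\Gamma$ be the outermost open circuit in $\Lambda_{2m}\setminus\Lambda_m$ around the hole, if one exists. For a circuit $\gamma$, let $E_\gamma$ be the Potts expectation inside $\gamma$ with state $0$ on $\gamma$, and let $V_\gamma=E_\gamma\zeta^{\sigma_0}$. Then
$$E_bf=\sum_\gamma\phi^\psi(\Gamma=\gamma,\ \gamma\leftrightarrow S)\,E_\gamma f+E_b[f;\ \Gamma\text{ does not exist}].$$
Every term is a nonnegative combination of data on $\Lambda_m$, and the same identity holds for $\zeta^{\sigma_0}$. So $E_bf/V_b$ is a convex combination of points of $H_m(f)$, in which $E_\gamma f/V_\gamma$ has weight
$$P_b(\gamma)=\phi^\psi(\Gamma=\gamma,\ \gamma\leftrightarrow S)\,V_\gamma/V_b .$$

We bound these weights from below, independently of $b$. Consider three events:

- $J$: the block $S$ is connected to $\partial\Lambda_{3m}$ without using edges of $\Lambda_{3m}$;
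- $O$: there is an open circuit around the hole of $\Lambda_{4m}\setminus\Lambda_{3m}$;
- $F_\gamma$: $\Gamma=\gamma$ and $\gamma\leftrightarrow\partial\Lambda_{4m}$.

The Markov property gives $V_b\le\phi^\psi(J)\,\pi(m)$. On $J\cap O\cap F_\gamma$ we have $\gamma\leftrightarrow S$.

Condition on the edges of $\Lambda_{2m}$, which fixes $\Gamma$. All three events are increasing in the remaining edges. The conditional probability of $O$ is at least $c$ by (i), and that of $J$ is at least $c\,\phi^\psi(J)$ by (ii). FKG and a second use of (ii) give
$$\phi^\psi(\Gamma=\gamma,\ \gamma\leftrightarrow S)\ge c\,\phi^\psi(J)\,\phi^\psi(F_\gamma)\ge c'\,\phi^\psi(J)\,\phi^1_{\Lambda_{8m}}(F_\gamma).$$
Therefore $P_b(\gamma)\ge c'\phi^1_{\Lambda_{8m}}(F_\gamma)V_\gamma/\pi(m)$, which does not depend on $b$. The total of these lower bounds is
$$\frac{c'}{\pi(m)}\,\phi^1_{\Lambda_{8m}}(\Gamma\text{ exists},\ 0\leftrightarrow\partial\Lambda_{4m})\ge c'',$$
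by FKG and (iii). All the convex combinations thus share a common part of mass at least $c''$. This proves (5). ∎

### 4.3 Arbitrary boundary spins

Put $n=\lfloor L/40\rfloor$. For $f$ covariant of range $r\le n/3$, define
$$g=f-A_n(f)\,\zeta^{\sigma_0}.$$
Lemma 1 gives $\|g\|\le Cr\|f\|$.

**Lemma 2.** *For $3r\le R\le n$ and any values $\chi$ of the spins on $\partial\Lambda_R$,*
$$|\langle g\rangle^\chi_{\Lambda_R}|\le Cr^3\|f\|\,\pi(R)\,R^{-\alpha/2}.$$

*Proof.* Let $\rho=\lfloor\sqrt R\rfloor$. If $\rho<3r$, then $\pi(R)R^{-\alpha/2}\ge c/R\ge c/(9r^2)$, and the bound on $\|g\|$ suffices. Assume $\rho\ge3r$.

The edges have law $\phi^1_{\Lambda_R}$ conditioned on the decreasing event that no open path joins boundary sites in different states. Let $\mathcal C_a$ be the set of sites joined by open paths to boundary sites in state $a$. Let $Y$ be the number of sets $\mathcal C_a$ that meet $\Lambda_\rho$. It is determined by the edges outside $\Lambda_\rho$. We claim that
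$$P(Y\ge1)\le\pi(\rho,R),\qquad P(Y\ge2)\le3\,\pi(\rho,R)^2.\tag{6}$$

The first bound is FKG. For the second, reveal one set $\mathcal C_a$. The remaining edges have a free boundary along $\mathcal C_a$ and are still conditioned on a decreasing event, so their law is dominated by $\phi^1_{\Lambda_R}$. A second state then reaches $\Lambda_\rho$ with conditional probability at most $\pi(\rho,R)$.

Now condition on the edges outside $\Lambda_\rho$. There are three cases.

- If $Y=0$, the mean of $g$ is zero.
- If $Y=1$, the constraint imposes nothing on the inner edges, and the spins in $\Lambda_\rho$ follow a rotated datum $b$. Since $A_n(f)\in H_\rho(f)$, the mean of $g$ has modulus at most $V_b\operatorname{diam}H_\rho(f)\le Cr^2\|f\|\pi(\rho)\rho^{-\alpha}$.
- If $Y\ge2$, the inner edges are dominated by $\phi^1_{\Lambda_\rho}$, and only configurations with $\Lambda_r\leftrightarrow\partial\Lambda_\rho$ contribute. The modulus is at most $\|g\|\pi(r,\rho)\le Cr^2\|f\|\pi(\rho)$.

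With (6), the total is at most
$$Cr^2\|f\|\,\pi(\rho)\pi(\rho,R)\,\big[\rho^{-\alpha}+\pi(\rho,R)\big].$$
By (iii) and (4), this is at most $Cr^2\|f\|\pi(R)R^{-\alpha/2}$. ∎

### 4.4 Proof of Theorem 1

*Upper bounds.* It suffices to take $k$ even. For sites $x_1,\dots,x_k$, let $d_i$ be the distance from $x_i$ to the nearest of the others. Around each $x_i$ with $d_i\ge9r$, place a box of radius $\min(n,\lfloor d_i/3\rfloor)$. These boxes are disjoint, and each avoids $x_j+\Lambda_r$ for $j\ne i$. Given the spins outside their interiors, the boxes are independent.

Apply Lemma 2 in each box, and bound the other factors by $\|g\|$. By (iii) and (4), in both cases factor $i$ contributes at most
$$Cr^3\|f\|\,\pi(n)\,L^{-\alpha/2}\Big(\frac{L}{1+d_i}\Big)^{1-\alpha/2}.$$
The same bound holds with $\overline g$ in place of $g$. Next,
$$\sum_{x_1,\dots,x_k}\ \prod_{i=1}^k\Big(\frac L{1+d_i}\Big)^{1-\alpha/2}\le CL^{2k}.\tag{7}$$

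To prove (7), send each index to its nearest neighbor, breaking ties by a fixed ordering of the pairs. There are at most $k^k$ such maps, and each consists of trees attached to cycles of length two. Sum over the sites starting from the leaves. Each site off the cycles gives at most $CL^2$. Each cycle gives at most $CL^4$, because its exponent $2-\alpha$ is below 2.

With $\mathcal M=L^2\pi(n)$, we conclude that
$$\Big\|\sum_xg\circ\tau_x\Big\|_k\le Cr^3\|f\|L^{-\alpha/2}\mathcal M.\tag{8}$$
The same argument, starting from $|\langle\zeta^{\sigma_0}\rangle^\chi_{\Lambda_R}|\le\pi(R)$, gives $\|M(\sigma)\|_k\le C\mathcal M$.

*Lower bounds.* Let $T_j$ be the sum of the $j$th powers of the cluster sizes on the torus. Averaging over the states of the clusters gives
$$\langle|M|^2\rangle=\langle T_2\rangle,\qquad\langle M^3\rangle=\langle T_3\rangle,\qquad\langle|M|^4\rangle=\langle2T_2^2-T_4\rangle .$$

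Any $j$ sites of $\Lambda_n$ are connected within $\Lambda_{4n}$ if each has an arm of length $3n$ and $\Lambda_{2n}\setminus\Lambda_n$ contains an open circuit. For $j=2,3$ this has probability at least $c\pi(n)^j$, whatever the edges outside $\Lambda_{7n}$. Hence $\langle T_j\rangle\ge c\mathcal M^j$. In particular $Q_{30}\ge c$ and
$$\|M(\sigma)\|_2\asymp\mathcal M\ge cL^{1+\alpha}.\tag{9}$$

Finally, $T_2^2-T_4$ counts quadruples $(x,y,z,z')$ with $x\leftrightarrow y$ and $z\leftrightarrow z'$ in different clusters. Apply the preceding construction in two disjoint translates of $\Lambda_{7n}$, requiring in the first that no open path cross $\Lambda_{5n}\setminus\Lambda_{4n}$. By (i), $\langle T_2^2-T_4\rangle\ge c\mathcal M^4$. Since $\langle T_2^2\rangle\ge\langle T_2\rangle^2$, we get $U_{24}\ge1+c$.

This proves (a). Part (b) follows from (8) and (9), with $a=A_n(f)$. ∎

## 5 Exact results for the nonequilibrium models

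### 5.1 Local images of the Potts state

Attach independent, identically distributed marks to the sites, independently of $\sigma$. Suppose that $s$ is constructed from $\sigma$ and the marks, together with random radii $\varrho_x$ having the following properties.

- **(L1)** For $r<L/4$, the event $\{\varrho_x\le r\}$ depends only on the marks in $x+\Lambda_r$. On this event, $s_x$ is a function of $\sigma$ and the marks in that box. Up to translation, the event and the function are the same for all $x$ and $L$.
- **(L2)** The function $f_r(\sigma)=E[\zeta^{s_0}1_{\varrho_0\le r}\mid\sigma]$ is covariant and depends continuously on $K$.

Then, for $r\le L/120$,
$$\|M(s)-A_n(f_r)M(\sigma)\|_k\le Cr^3L^{-\alpha/2}\|M(\sigma)\|_2+L^2P(\varrho_0>r)^{1/k}.\tag{10}$$

To see this, put $Z_x=\zeta^{s_x}1_{\varrho_x\le r}$. Replacing $M(s)$ by $\sum Z_x$ costs the last term of (10). Given $\sigma$, the variables $Z_x-f_r\circ\tau_x$ are bounded and centered. In an even moment of their sum, a term vanishes unless every site is within $2r$ of another, and there are at most $C(Lr)^k$ such terms. So this sum has norm at most $CLr$, which is at most $CrL^{-\alpha}\|M(\sigma)\|_2$ by (9). Theorem 1(b), applied to $f_r$, completes the proof of (10).

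We call $s$ a *local image* if in addition

- **(L3)** $P(\varrho_0>r)\le Ce^{-cr}$.

In that case take $r=\lceil(\ln L)^2\rceil$ and $A_{K,L}=A_n(f_r)$. Then (10) is the estimate of Theorem 2(a).

We next show that these amplitudes converge. Since $\varrho_0$ is independent of $\sigma$, we have $\|f_{j+1}-f_j\|\le Ce^{-cj}$. For $r_0\le r\le R/3$ and $3r_0\le R_0\le R\le\kappa\xi(K)$, Lemma 1 therefore gives
$$|A_R(f_r)-A_{R_0}(f_{r_0})|\le Ce^{-cr_0}+Cr_0^2R_0^{-\alpha}.\tag{11}$$
At $K_c$ this shows that
$$A=\lim_{r\to\infty}\lim_{R\to\infty}A_R(f_r)$$
exists and satisfies the same bound. For fixed $r_0$ and $R_0$, the number $A_{R_0}(f_{r_0})$ is continuous in $K$. Letting first $L$, then $R_0$, then $r_0$ tend to infinity, we obtain $A_{K,L}\to A$ uniformly in the window.

By (10), at $K_c$,
$$A=\lim_{L\to\infty}\frac{\langle M(s)\overline{M(\sigma)}\rangle}{\langle|M(\sigma)|^2\rangle}.$$
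So $A$ depends only on the joint law of $s$ and $\sigma$, and not on how it is constructed. If the construction respects the reflection, all these amplitudes are real.

### 5.2 Driven models: proof of Theorem 2

*The stationary state is a local image.* Choose $\Delta'$ with $\Delta(w)<\Delta'<1/d$, and write
$$w(a\mid s,\sigma)=(1-\Delta')\,w_0(a\mid\sigma)+\Delta'\,w_1(a\mid s,\sigma),\qquad w_0(a\mid\sigma)\propto\min_sw(a\mid s,\sigma).$$
Both $w_0$ and $w_1$ are probability kernels with the symmetry of $w$. If $w$ is strictly positive, so is $w_1$. Label each update of the layer $s$ *blind* with probability $1-\Delta'$. Blind updates use $w_0$, and the others use $w_1$.

Let $\sigma$ be the Potts layer at time $0$, and generate its past with the kernel $v^*$. The marks at a site are its past update times in both layers, the labels, and the uniform variables used to draw new states.

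To determine $s_0$, go backward in time with a list of unresolved sites, initially $\{0\}$. When a listed site is updated, remove it. If the update is not blind, add the $d$ sites that it reads.

After $j$ such updates the list has size at most $1+\sum_{i\le j}(dX_i-1)$, where the $X_i$ are independent Bernoulli variables of mean $\Delta'$. The drift is negative, so the total number $N$ of updates visited has an exponential tail. Updates arrive at rate at least one while the list is nonempty, so the duration of the exploration also has an exponential tail. Thus $s_0$ is determined by the past, independently of any initial value of $s$. This constructs the stationary state. It also proves uniqueness, since the dynamics of $\sigma$ is irreducible.

The visited updates read values of the Potts layer. Trace these to time $0$ through the updates of that layer. Let $\varrho_0$ be the radius of the smallest box containing all sites consulted in either step. It depends only on update times and labels, and (L1) holds. The kernels are rotation invariant and continuous in $K$, which gives (L2).

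For (L3), fix a small $\varepsilon>0$. Except with probability $Ce^{-cr}$, both $N$ and the duration are at most $\varepsilon r$, so all values read lie in $\Lambda_{r/2}$. Then $\varrho_0>r$ requires a chain of $j=\lfloor r/2\rfloor$ time-ordered updates of $\sigma$, at successively adjacent sites, within time $\varepsilon r$. This has probability at most $Cr^2(4\varepsilon r)^j/j!\le Ce^{-cr}$.

*Parts (a) and (b).* Part (a) now follows from Section 5.1. If $A\ne0$, then $|A_{K,L}|\ge c$ for large $L$. Hölder's inequality and Theorem 1(a) then give (b).

*Part (c).* The same construction applies on $\mathbb Z^2$, where the pure phase is obtained by giving the infinite cluster the state $0$. A covariant function $h$ of range $j$ satisfies
$$|\langle h\rangle|\le\|h\|\,\phi^1(\Lambda_j\leftrightarrow\infty)\le|\Lambda_j|\,\|h\|\,m_\sigma .$$
Summing over the differences $f_{j+1}-f_j$ gives $|m_s-\langle f_{r_0}\rangle|\le Ce^{-cr_0}m_\sigma$. In particular $m_s=0$ for $K\le K_c$, where $m_\sigma=0$.

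For $K>K_c$,
$$\langle f_{r_0}\rangle/m_\sigma=\lim_{R\to\infty}A_R(f_{r_0})\in H_{R_0}(f_{r_0}),$$
because the nesting of the sets $H_R$ holds at every $K$. Near $K_c$ we have $R_0\le\xi(K)$, and Lemma 1 places this ratio within $Cr_0^2R_0^{-\alpha}$ of $A_{R_0}(f_{r_0})$. Let $K\downarrow K_c$, then $R_0\to\infty$, then $r_0\to\infty$. This proves (c).

*Part (d).* Nearby rules can use the same $\Delta'$ and hence the same radii. Then (11) is locally uniform in $w$, and $A$ is continuous.

Now let $w>0$. Perturb it by a small complex array $z$ that has the required symmetry and whose rows sum to zero, replacing $w_1$ by $w_1+z/\Delta'$. Given the update times, the labels and the Potts trajectory, the mean of $\zeta^{s_0}$ is a sum of products of kernel entries, with one factor for each visited update. It is a polynomial in $z$ of modulus at most $(1+C|z|)^N$.

The resulting functions $f_r^z$ are covariant and holomorphic in $z$. By the Cauchy–Schwarz inequality, for small $z$,
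$$\|f^z_{r+1}-f^z_r\|\le E\big[(1+C|z|)^N;\ \varrho_0>r\big]\le Ce^{-cr}.\tag{12}$$
By Lemma 1 the telescoping series for $A(w+z)$ converges uniformly, so $A$ is analytic.

To prove (3), take $K=K_c$ and run the model in $\Lambda_R$, with $\sigma$ frozen to $0$ on the boundary. For $r=\lceil(\ln R)^2\rceil$, the same backward construction gives
$$\langle\zeta^{s_0}\rangle=\pi(R)\,A_R(f_r)+O(e^{-cr}).$$
Since $\pi(R)\ge c/R$, the ratio $\langle\zeta^{s_0}\rangle/\pi(R)$ tends to $A$. For the rule $q_{a-\sigma_x}$, the time of the last update of $s_0$ is independent of the stationary Potts layer. So the ratio equals $q_0+q_1\zeta+q_2\zeta^2$ for every $R$.

By (3), $A$ is not identically zero on the convex set of positive rules satisfying (1), in either symmetry class. Its zero set is therefore closed, nowhere dense and of measure zero. For the family (2), $A$ is analytic in $\lambda$ and tends to 1 as $\lambda\to1$. This proves (d). ∎

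The same argument shows that $|A|\ne1$ for almost every rule. For such rules the stationary law of $s$ is not the critical Potts measure, although its reduced cumulants are as in (b).

### 5.3 Autonomous models: proof of Theorem 3

Take as marks the update times in $[0,t]$ and the uniform variables. Trace $s_0(t)$ back to time $0$, and let $\varrho_0$ be the radius of the region consulted. Properties (L1) and (L2) hold.

Leaving $\Lambda_r$ requires a chain of at least $j=\lceil r/\ell\rceil$ time-ordered updates, each within distance $\ell$ of the preceding one. Hence
$$P(\varrho_0>r)\le(|\Lambda_\ell|\,t)^j/j! .$$
For $t\le L^\omega$, take $r=\lceil C_1L^\omega\rceil$ with $C_1$ large. This probability is then at most $e^{-cr}$, and $r^3L^{-\alpha/2}\le CL^{-2\omega}$. So (10) gives the first assertion, with $B=A_n(f_r)$.

If $\|M(s(t))\|_2\ge L^{-\omega}\|M(\sigma)\|_2$, then $|B|\ge L^{-\omega}/2$ for large $L$. Dividing by $|B|$ and using Hölder's inequality gives the assertion on $Q_{jk}$.

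For the last assertion, fix $t_0>t$. Run the dynamics for time $t_0$, but at each update apply $u$ with probability $t/t_0$ and otherwise keep the spin. The final state, jointly with $\sigma$, has the law of $s(t)$.

The number $N$ of updates visited backward is dominated by the number of births in a linear birth process at time $t_0$, so it has an exponential tail. Also $\varrho_0\le\ell N$. Thus $s(t)$ is a local image, with some amplitude $A(t)$, and
$$\|M(s(t))\|_2\,/\,\|M(\sigma)\|_2\to|A(t)| .$$
The kernel is affine in $t$, so the argument of (12) shows that $A(t)$ is real analytic on $[0,\infty)$. Since $A(0)=1$, its zeros form a discrete set. ∎

## 6 Summary

We showed that the sum of any local covariant observable of the critical three state Potts model is a multiple of the magnetization, up to an error smaller by a power of $L$. The stationary state of a driven irreversible layer can be written in terms of such observables. For almost every rule satisfying (1), its cumulants of all orders therefore agree with the Potts cumulants across the critical window. The reflection in $C_{3v}$ is needed for the third cumulant, and fixes it only up to a sign.

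Two questions are not settled here. First, we have not proved that the Potts cumulants converge as $L\to\infty$, nor computed their values. We have proved that the equilibrium and driven models have the same limit points, up to the phase of $A$, and that these are neither Gaussian nor those of an ordered phase. Second, our stationary result needs the absence of feedback on the Potts layer. For the autonomous models of [4], Theorem 3 reaches times of order $L^\omega$, which does not cover their stationary states.
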